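# Quantum unique ergodicity for magnetic Laplacians on the two-torus from a single commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morin and Rivière proved that all high-energy eigenfunctions of a magnetic Schrödinger operator on the flat two-torus equidistribute in phase space when the magnetic field has positive average along every geodesic. We give a short self-contained proof that uses neither second microlocalization nor a symbolic calculus. In a separate section we obtain the convergence rate $\lambda^{-1/2}$ for all such fields and all smooth potentials.

## 1. Setting and results

Let $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and $x^\perp=(-x_2,x_1)$. Fix $B,V\in C^\infty(\mathbb T^2,\mathbb R)$ with $B_0:=\int_{\mathbb T^2}B\in2\pi\mathbb Z$. Fix any vector potential
$$A(x)=\tfrac12B_0\,x^\perp+A'(x),\qquad A'\in C^\infty(\mathbb T^2,\mathbb R^2),\qquad \partial_1A_2-\partial_2A_1=B.$$
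Let $\mathscr C$ be the space of $u\in C^\infty(\mathbb R^2)$ such that $u(x+m)=e^{\frac i2B_0m^\perp\cdot x}u(x)$ for $m=(1,0)$ and $m=(0,1)$. Its scalar product is $\langle u,v\rangle=\int_{\mathbb T^2}u\bar v$. The operators
$$P_j=-i\partial_j-A_j,\qquad H=P_1^2+P_2^2+V$$
are symmetric on $\mathscr C$, and $[P_1,P_2]=iB$.

Let $\varphi^t(x,\xi)=(x+t\xi,\xi)$ be the geodesic flow and $\mu_L=dx\,d\theta/2\pi$ the Liouville measure on $\mathbb T^2\times\mathbb S^1$. We assume throughout the geometric control condition
$$B_\infty(x,\theta):=\lim_{T\to\infty}\frac1T\int_0^TB(x+t\theta)\,dt>0\qquad\text{for all }(x,\theta)\in\mathbb T^2\times\mathbb S^1.\tag{GC}$$

We use the magnetic Weyl quantization of [MR], which adapts [MP] to the torus. For $z=(k,\zeta)\in2\pi\mathbb Z^2\times\mathbb R^2$, put $e_z(x,\xi)=e^{i(k\cdot x+\zeta\cdot\xi)}$. Write $\int dz=(2\pi)^{-2}\sum_k\int d\zeta$ and $\hat a(z)=\int a\,\bar e_z\,dx\,d\xi$, so that $a=\int\hat a(z)e_z\,dz$. For $h>0$, set
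$$W_zu(x)=e^{ik\cdot(x+h\zeta/2)+\frac i2hB_0\zeta^\perp\cdot x}\,u(x+h\zeta),\qquad \mathsf{Op}^B_h(a)=\int\hat a(z)\,W_z\,dz .$$
The operators $W_z$ are unitary and preserve $\mathscr C$. Symbols are taken in the class $\mathscr S^0$ of smooth functions on $\mathbb T^2\times\mathbb R^2$ that are bounded together with all their derivatives. The last integral is oscillatory, so it is defined by integration by parts. If $a=a(x)$, then $\mathsf{Op}_h^B(a)$ is multiplication by $a$.

Given $\lambda\ge1$ and $u\in\mathscr C$ with $\|u\|=1$, write
$$h=\lambda^{-1},\qquad \varepsilon=\|(H-\lambda^2)u\|,\qquad \delta=\lambda^{-1/2}(1+\varepsilon),\qquad w_h(a)=\langle\mathsf{Op}^B_h(a)u,u\rangle .$$
Eigenfunctions are smooth, and they are the case $\varepsilon=0$.

### Known results

**Theorem 1** (Morin–Rivière [MR, Theorem 1.1 and the comments after it]). *Assume (GC). Along any sequence of pairs $(u,\lambda)$ with $\lambda\to\infty$ and $\varepsilon\to0$,*
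$$w_h(a)\longrightarrow\int a\,d\mu_L\qquad\text{for every }a\in\mathscr S^0 .$$
*In particular, $|u|^2dx$ converges weakly to $dx$.*

Morin and Rivière also prove two complements. Equidistribution in $x$ needs only $\varepsilon=o(\lambda^{1/2})$. When $B$ is constant and $V=0$, eigenfunctions equidistribute at the rate $O(\lambda^{-1/2})$ [MR, Theorem 1.3].

Their proof of Theorem 1 first builds a magnetic symbolic calculus, with a composition formula and a Calderón–Vaillancourt theorem. Following [AM, MaR], it then splits the limit measure along rational directions and microlocalizes a second time, at scale $h^{1/2}$, near each of them. The compact and noncompact parts of the resulting measures need separate propagation arguments.

Lechaux [L] extended the result to long-time evolutions and more general Hamiltonians, again by second microlocalization. These are the only proofs I know of.

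### What is new

The main contribution is the proof of Theorem 1 in Sections 2–4. One commutator identity shows that every limit measure $\mu$ is flow-invariant, and that the momentum marginal of the weighted measure $B\mu$ is rotation-invariant. These two facts force $\mu=\mu_L$ in a few lines.

Commuting with functions of the momentum also appears in [MR, §7], but only after uniformity in $x$ has been proved. The new point is that doing it first excludes the rational directions, so the whole two-microlocal analysis becomes unnecessary. Besides elementary analysis, the proof uses only Bochner's theorem and the equidistribution of irrational lines on $\mathbb T^2$.

Section 5 is not needed for Theorem 1. It proves the following estimate, which contains both complements above. To my knowledge, no rate was known for nonconstant $B$.

**Theorem 2.** *Assume (GC). There is a constant $C=C(A,V)$ such that, whenever $\delta\le1$ and $a\in\mathscr S^0$,*
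$$|w_h(a)-w_h(a_0)|\le C\|a\|_{C^6}\,\lambda^{-1/2}(1+\varepsilon),\qquad\text{where } a_0(\xi)=\int_{\mathbb T^2}a(x,\xi)\,dx,\tag{a}$$
$$\Big|w_h(a)-\int a\,d\mu_L\Big|\le C\|a\|_{C^6}\,(\lambda^{-1/2}+\varepsilon).\tag{b}$$

**Conventions.** Constants depend only on $A$ and $V$. For vectors and operators, $O(\cdot)$ refers to the $L^2$ norm and the operator norm. We write $\langle z\rangle=(1+|z|^2)^{1/2}$ and $D=hP$. We always assume $\delta\le1$, which holds eventually in Theorem 1. Then
$$r:=(D_1^2+D_2^2-1)u=O(h^{3/2}\delta),\qquad \|D_1u\|^2+\|D_2u\|^2=1+\langle r,u\rangle\le C.\tag{1}$$

## 2. The key step

**Proposition 3.** *Assume (GC). Let $\mu$ be a probability measure on $\mathbb T^2\times\mathbb S^1$ such that*

* *(I) $\mu$ is invariant under $\varphi^t$;*
* *(II) the image $\beta$ of the signed measure $B(x)\mu$ under $(x,\xi)\mapsto\xi$ is rotation-invariant.*

*Then $\mu=\mu_L$.*

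*Proof.* By (II), $\beta$ has no atoms. Each torus $\{\xi=\theta\}$ is invariant under the flow. Hence (I) and dominated convergence give
$$\int_{\{\xi=\theta\}}B_\infty\,d\mu=\int_{\{\xi=\theta\}}B\,d\mu=\beta(\{\theta\})=0.$$
Since $B_\infty>0$, we get $\mu(\{\xi=\theta\})=0$ for every $\theta$.

There are countably many rational directions, so $\mu$-almost every $\xi$ is irrational. In an irrational direction, the time average of a continuous function $a$ is $\int a(y,\xi)\,dy$. By (I) again, $\mu=dx\otimes\nu$ for some probability measure $\nu$ on $\mathbb S^1$.

Thus $\beta=B_0\nu$. Here $B_0>0$, since it is the value of $B_\infty$ in any irrational direction. By (II), $\nu$ is uniform. ∎

Condition (II) has a simple meaning. The Lorentz force turns the momentum at a rate proportional to $B(x)$, so $\beta$ is proportional to the probability current around the circle of directions. In a stationary state this current is constant.

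## 3. The limit measure

The existence of semiclassical measures is standard (see [Z, Chapter 5]). We include the familiar argument by characteristic functions, so that no calculus has to be imported.

Direct computation from the formula for $W_z$ gives three identities:
$$W_zW_{z'}=e^{\frac{ih}2(k'\cdot\zeta-k\cdot\zeta'+hB_0\zeta'^\perp\cdot\zeta)}\,W_{z+z'},\tag{2}$$
$$-i\nabla_\zeta W_z=W_z\big(D+hA'+\tfrac h2k+\tfrac{h^2}2B_0\zeta^\perp\big),\tag{3}$$
$$[P,W_z]=(k+hq)\,W_z,\qquad q(x):=B_0\zeta^\perp+\frac{A'(x+h\zeta)-A'(x)}h .\tag{4}$$
The periodic vector field $q$ and each of its $x$-derivatives are $O(|\zeta|)$.

Put $\Phi_h(z)=\langle W_zu,u\rangle$. By (3) and (1),
$$\begin{aligned}-i\partial_{\zeta_j}\Phi_h&=\langle W_zD_ju,u\rangle+O(h\langle z\rangle),\\ -\partial_{\zeta_j}\partial_{\zeta_l}\Phi_h&=\langle W_zD_jD_lu,u\rangle+O(h\langle z\rangle^2).\end{aligned}\tag{5}$$
Summing over $j=l$ and using (1) gives
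$$(1+\Delta_\zeta)\Phi_h=O(h\langle z\rangle^2).\tag{6}$$

For $a\in\mathscr S^0$, let $b=a/(1+|\xi|^2)$. All derivatives of $b$ lie in $L^2(\mathbb T^2\times\mathbb R^2)$, and $\langle z\rangle^{-3}\in L^2(dz)$. By Cauchy–Schwarz and Plancherel,
$$\int\langle z\rangle^n|\hat b|\,dz\le C_n\|a\|_{C^{n+3}}.\tag{7}$$
Since $\hat a=(1-\Delta_\zeta)\hat b$, the definition of $\mathsf{Op}_h^B$ and (6) give
$$w_h(a)=\int\hat b\,(1-\Delta_\zeta)\Phi_h\,dz=2\int\hat b\,\Phi_h\,dz+O(h\|a\|_{C^5}).\tag{8}$$

**Lemma 4.** *Every sequence with $h\to0$ and $\delta\le1$ has a subsequence along which, for some probability measure $\mu$ on $\mathbb T^2\times\mathbb S^1$,*
$$w_h(a)\to\int a\,d\mu,\qquad \langle f\,W_zD_ju,u\rangle\to\int f(x)\,\xi_j\,e_z\,d\mu$$
*for all $a\in\mathscr S^0$, $f\in C(\mathbb T^2)$, $z$ and $j$.*

*Proof.* By (4), $\langle W_zD_jD_lu,u\rangle=\langle W_zD_lu,D_ju\rangle+O(h\langle z\rangle)$. So by (1) and (5), $\Phi_h$ is locally bounded in $C^2$. By Arzelà–Ascoli, a subsequence converges locally in $C^1$ to some $\Phi$ with $\Phi(0)=1$.

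The function $\Phi$ is positive definite, because (2) gives
$$\sum_{j,l}c_j\bar c_l\,\Phi(z_j-z_l)=\lim\Big\|\sum_jc_jW_{z_j}u\Big\|^2\ge0.$$
Bochner's theorem [R, §1.4.3] says that a continuous positive definite function with $\Phi(0)=1$ has the form $\Phi(z)=\int e_z\,d\mu$, for a unique probability measure $\mu$ on $\mathbb T^2\times\mathbb R^2$.

By (8) and dominated convergence,
$$w_h(a)\to\int\frac{2a}{1+|\xi|^2}\,d\mu\qquad(a\in\mathscr S^0).$$
For $a\in C_c^\infty$ we also have $w_h(a)=\int\hat a\,\Phi_h\,dz\to\int a\,d\mu$. Comparing the two limits shows that $\mu$ is carried by $\{|\xi|=1\}$. This proves the first assertion.

For $f=1$, the second assertion follows from (5) and the $C^1$ convergence. It extends to trigonometric polynomials because $e^{ip\cdot x}W_{(k,\zeta)}=e^{-ihp\cdot\zeta/2}W_{(k+p,\zeta)}$. It then extends to continuous $f$ by uniform approximation. ∎

## 4. Proof of Theorem 1

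Let $\mu$ be any measure given by Lemma 4. We check (I) and (II).

With $v=k+hq$, identity (4) gives the exact formula
$$[H,W_z]=2\,v\cdot W_zP+\big(|v|^2-i\operatorname{div}v+V(x)-V(x+h\zeta)\big)W_z .\tag{9}$$
Since $H-\lambda^2$ is symmetric and $W_z$ is unitary, $|\langle[H,W_z]u,u\rangle|\le2\varepsilon$.

*Proof of (I).* Multiply (9) by $h$, take the expectation in $u$, and let $h\to0$. We obtain $\int(k\cdot\xi)\,e_z\,d\mu=0$ for all $z$. Since $e_z\circ\varphi^t=e_{(k,\zeta+tk)}$, it follows that $\frac d{dt}\int e_z\circ\varphi^t\,d\mu=0$. A measure is determined by its Fourier transform, so $\mu$ is invariant.

*Proof of (II).* Take $k=0$ in (9), and do not multiply by $h$. Now $v=hq$, so
$$\langle q\cdot W_{(0,\zeta)}Du,u\rangle=O(\varepsilon+h\langle\zeta\rangle^2).\tag{10}$$
As $h\to0$, the field $q$ converges uniformly in $x$ to
$$B_0\zeta^\perp+(\zeta\cdot\nabla)A'=B\,\zeta^\perp+\nabla(\zeta\cdot A'),$$
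where we used $\partial_1A_2'-\partial_2A_1'=B-B_0$. Since $\varepsilon\to0$, Lemma 4 gives
$$\int\big(B\,\zeta^\perp\cdot\xi+\xi\cdot\nabla(\zeta\cdot A')\big)\,e^{i\zeta\cdot\xi}\,d\mu=0 .$$
The second term is the derivative of $(\zeta\cdot A')e^{i\zeta\cdot\xi}$ along the flow, so its integral vanishes by (I). What remains is
$$\zeta^\perp\cdot\nabla_\zeta\int e^{i\zeta\cdot\xi}\,d\beta(\xi)=0 .$$
The Fourier transform of $\beta$ is therefore radial, which is (II).

By Proposition 3, $\mu=\mu_L$. Thus every subsequence has a further subsequence along which $w_h(a)\to\int a\,d\mu_L$. This proves Theorem 1. ∎

*Remark.* The quasimodes in [MR] are allowed to lie in the Sobolev space $H^2$ rather than in $\mathscr C$. This makes no difference. The space $\mathscr C$ is dense in $H^2$, and for fixed $h$ both $\varepsilon$ and $w_h(a)$ are continuous on $H^2$. For $w_h(a)$ this follows from (3), (7) and the first equality in (8).

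## 5. Proof of Theorem 2

We use a positive commutator argument in the tradition of Kato and Mourre. It makes quantitative the escape from rational directions at scale $h^{1/2}$ found in [MR].

### Preliminaries

Condition (GC) holds uniformly: there are $T,c>0$ such that
$$\frac1T\int_0^TB(x+t\theta)\,dt\ge c\qquad\text{for all }(x,\theta).$$
Indeed, by compactness there is $T_0$ such that each $(x,\theta)$ has a time $\tau\le T_0$ with $\int_0^\tau B(x+t\theta)\,dt>1$. Concatenating such segments gives $\int_0^TB(x+t\theta)\,dt\ge T/T_0-1-T_0\|B\|_\infty$. Now take $T$ large.

Put $\sigma=h^{1/2}$, so that $\sigma\le\delta$. Fix $k\ne0$ and let $\omega=k/|k|$. All constants below are uniform in $k$. Set
$$X=\sigma\,\omega\cdot P,\qquad Y=\sigma^2\,\omega^\perp\cdot P,\qquad Q=D_1^2+D_2^2=\sigma^2X^2+Y^2 .$$
For smooth periodic $f$ we have
$$[X,Y]=i\sigma^3B,\qquad [X,f]=-i\sigma\,\omega\cdot\nabla f,\qquad [Y,f]=-i\sigma^2\,\omega^\perp\cdot\nabla f .$$
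In particular, $[Q,Y]=i\sigma^5(XB+BX)$. We claim that
$$Xu=O(\sigma^{-1}),\qquad Yu=O(1),\qquad [Q,Y]u=O(\sigma^4),\qquad Y^2u=O(1).\tag{11}$$
The first three bounds follow from (1). The fourth follows from
$$\|Y^2u\|^2\le\langle QYu,Yu\rangle=\langle Qu,Y^2u\rangle+\langle[Q,Y]u,Yu\rangle\le C\|Y^2u\|+C.$$
By (1), if an operator $F$ and its formal adjoint preserve $\mathscr C$, then
$$|\langle[Q,F]u,u\rangle|\le C\sigma^3\delta\,(\|Fu\|+\|F^*u\|).\tag{12}$$

The operator $X$ generates the unitary group $U_t=e^{itX}$, given by
$$U_t\psi(x)=\exp\Big(-i\int_0^{\sigma t}\omega\cdot A(x+\tau\omega)\,d\tau\Big)\,\psi(x+\sigma t\omega).$$
We use three bounded functions of $X$:
$$\begin{aligned}R&=(X+i)^{-1}=-i\int_0^\infty e^{-t}\,U_t\,dt,\\ \Gamma&=(1+X^2)^{-1}=R^*R=\int_0^\infty e^{-t}\,\frac{U_t+U_{-t}}2\,dt,\\ G&=\arctan X=\int_0^\infty e^{-t}\,\frac{U_t-U_{-t}}{2it}\,dt .\end{aligned}$$
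These operators and $R^*$ preserve $\mathscr C$, because the derivatives of $U_t\psi$ grow at most polynomially in $t$. Also $\|R^*\psi\|=\|R\psi\|$, and
$$[F,R]=R[X,F]R,\qquad [F,R^*]=R^*[X,F]R^*.\tag{13}$$
In particular, $[f,R^*]=O(\sigma\|\nabla f\|_\infty)$ and $[Y,\Gamma]=O(\sigma^3)$.

Finally, $\frac d{dt}U_tYU_{-t}=-\sigma^3B(x+\sigma t\omega)$. Hence $[Y,U_t]=\sigma^3tBU_t+O(\sigma^4t^2)$, and inserting this in the integral for $G$ gives
$$[Y,G]=-i\sigma^3B\,\Gamma+O(\sigma^4).\tag{14}$$

### Step 1: little mass near the directions $\pm\omega^\perp$

We show that
$$\|Ru\|^2+\|RYu\|^2\le C\delta.\tag{15}$$
Define
$$B_T(x)=\frac1T\int_0^TB(x+t\omega^\perp)\,dt,\qquad \phi(x)=\int_0^T\Big(1-\frac tT\Big)B(x+t\omega^\perp)\,dt .$$
Then $B_T\ge c$ and $\omega^\perp\cdot\nabla\phi=B_T-B$. Let $M=G+\sigma\phi\,\Gamma$. By (13) and (14),
$$K:=[Y,M]=-i\sigma^3B_T\Gamma+O(\sigma^4)=-i\sigma^3R^*B_TR+O(\sigma^4).$$
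Since $X\Gamma$ is bounded, we also have
$$\sigma^2[X^2,M]=\sigma^3\big(2[X,\phi]X+[X,[X,\phi]]\big)\Gamma=O(\sigma^4).$$

Apply (12) to $F=YM$. Both $Fu=MYu+Ku$ and $F^*u=M^*Yu$ are $O(1)$, and
$$[Q,YM]=[Q,Y]M+\sigma^2Y[X^2,M]+Y^2K+YKY .$$
By (11), the first two terms on the right have expectation $O(\sigma^4)$. Dividing by $\sigma^3$, we get
$$\langle B_TRu,RY^2u\rangle+\langle B_TRYu,RYu\rangle=O(\delta).$$
Moreover, $RY^2u=Ru+Rr-\sigma^2(RX)Xu=Ru+O(\sigma)$. Since $B_T\ge c$, this proves (15).

### Step 2: proof of (a)

Let $z=(k,\zeta)$, $W=W_z$ and $J=X\Gamma=\frac12(R+R^*)$. By (4),
$$[X,W]=\sigma\big(|k|+\sigma^2\omega\cdot q\big)W,\qquad [Y,W]=O(\sigma^4\langle z\rangle).$$
By (13), $W$ commutes with $R$ and $R^*$ up to $O(\sigma\langle z\rangle)$.

We compute the two parts of $[Q,WJ]$. Since $[X^2,W]=2[X,W]X+[X,[X,W]]$ and $XJ=1-\Gamma$,
$$\sigma^2[X^2,WJ]=2\sigma^3|k|\,W(1-\Gamma)+O(\sigma^4\langle z\rangle^2).$$
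Next, (13) gives
$$K':=[Y,WJ]=\tfrac i2\sigma^3\big(RWBR+R^*WBR^*\big)+O(\sigma^4\langle z\rangle).$$
Therefore, by (15),
$$\langle[Y^2,WJ]u,u\rangle=\langle K'u,Yu\rangle+\langle K'Yu,u\rangle=O(\sigma^3\delta\langle z\rangle).$$
Likewise, $\langle W\Gamma u,u\rangle=\langle WRu,Ru\rangle+O(\sigma\langle z\rangle)=O(\delta\langle z\rangle)$.

Apply (12) to $F=WJ$ and divide by $2\sigma^3|k|$. We obtain
$$\Phi_h(k,\zeta)=O(\delta\langle z\rangle^2)\qquad(k\ne0).\tag{16}$$
Now apply (8) to $a-a_0$. The corresponding $\hat b$ vanishes at $k=0$, so (7) and (16) give (a).

### Step 3: proof of (b)

We use the interior gradient estimate for Poisson's equation [GT, Theorem 3.9]: for $f\in C^2(\mathbb R^2)$,
$$|\nabla f(\zeta)|\le C\sup_{|\zeta'-\zeta|\le1}\big(|f(\zeta')|+|\Delta f(\zeta')|\big).$$
With (6) and (16), it gives $\nabla_\zeta\Phi_h=O(\delta\langle z\rangle^2)$ for $k\ne0$. By (5), the same bound holds for $\langle W_zD_ju,u\rangle$.

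Expand $q$ in a Fourier series in (10). Its mean is $B_0\zeta^\perp$, and its other coefficients are $O(|\zeta||k|^{-5})$. Using (5) and $B_0>0$, we find
$$\zeta^\perp\cdot\nabla_\zeta\Phi_h(0,\zeta)=O\big((\varepsilon+\delta)\langle\zeta\rangle^3\big).$$
Rotations commute with the Fourier transform. Integrating against $\hat g$ therefore gives, for every smooth $g(\xi)$ supported in $\{|\xi|\le2\}$,
$$|w_h(\xi^\perp\cdot\nabla g)|\le C(\varepsilon+\delta)\|g\|_{C^6}.\tag{17}$$

Let $\ell=\int a\,d\mu_L$. On $\mathbb S^1$, the function $a_0-\ell$ has mean zero, so it has an angular primitive $g_0$ of mean zero. Fix $\chi\in C_c^\infty((\frac12,2))$ with $\chi(1)=1$, and put $g(\xi)=\chi(|\xi|)\,g_0(\xi/|\xi|)$. Then $a_0-\ell-\xi^\perp\cdot\nabla g$ vanishes on $\mathbb S^1$. Hence
$$a_0=\ell+\xi^\perp\cdot\nabla g+(1-|\xi|^2)p,\qquad \|g\|_{C^6}+\|(1+|\xi|^2)p\|_{C^5}\le C\|a\|_{C^6},$$
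for a smooth function $p$ with $(1+|\xi|^2)p\in\mathscr S^0$. By (6) and (7),
$$w_h\big((1-|\xi|^2)p\big)=\int\hat p\,(1+\Delta_\zeta)\Phi_h\,dz=O(h\|a\|_{C^6}).$$
Together with (17) and $w_h(1)=1$, this gives $|w_h(a_0)-\ell|\le C(\varepsilon+\delta)\|a\|_{C^6}$. Since $\delta\le\lambda^{-1/2}+\varepsilon$, adding (a) proves (b). ∎
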